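\documentclass[oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\wT}{\widetilde T}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\body}{body}
\DeclareMathOperator{\dist}{dist}

\begin{document}

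\title{Ising Model: Single Spin Dynamics and the Shape of the Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Glauber dynamics for the Ising model on a finite subset of $\Z^d$ when only the spin at the origin is observed. Benjamini asked whether the flip history of this spin determines the shape of the domain. We prove that it does. In every dimension $d\ge2$, at every temperature and for arbitrary $\pm$ boundary conditions, the history determines a fine discretization of any smooth domain exactly, up to the symmetries of the lattice. In the plane, the observation time singles out the critical point: at criticality a time polynomial in the inverse mesh size recovers a simply connected domain to any given accuracy, while at every other temperature an exponential time is necessary.

The proof uses the algebra generated by the dynamics and the observed spin. Inside this algebra we construct a spin pattern that breaks the lattice symmetry, and then read the domain one site at a time. At criticality we combine this with discrete fermionic observables, whose symmetrized local correlations are shown to determine the conformal map.
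\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Ising model places a spin $\pm1$ at each site of a lattice domain and favors configurations in which neighbors agree. Its standard time evolution is Glauber dynamics: spins flip one at a time, at rates depending on their neighbors.

At the critical temperature in two dimensions, the geometry of the domain leaves a trace on the spins near any given point. Take plus boundary conditions on a discretization of mesh size $\delta$ of a simply connected domain. The magnetization at the origin is of order $\delta^{1/8}$ \cite{CHI15}, the correction to the energy is of order $\delta$ \cite{HS,Hon}, and both coefficients are proportional to powers of the conformal radius. Gheissari, Hongler and Park \cite{GHP} extended these results to the probability of every finite spin pattern. They observed that the flip rates of Glauber dynamics therefore feel the conformal radius, and they recorded the following question \cite[\S1.3.2]{GHP}.

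\begin{question*}[Benjamini]
Can the domain be reconstructed, up to isometry, from the entire record of the flips of one spin?
\end{question*}

This is a nonlinear relative of Kac's problem \cite{Kac}. For a linear dynamics, such as the Langevin dynamics of the Gaussian free field, the process seen at one point depends only on the spectral measure of the Laplacian at that point. Return times of a random walk carry information of the same kind \cite{BKLRT}. Such information is insufficient: Buser, Conway, Doyle and Semmler \cite{BCDS}, building on \cite{GWW}, found non-isometric planar domains with marked points at which these measures agree. There is also no general identifiability principle to appeal to, since functions of different Markov chains can have the same law \cite{BK}. A positive answer has to exploit the interaction.

We give a positive answer, together with bounds on the time required.

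\begin{theorem*}[see Theorems \ref{thm:exact}, \ref{thm:critical} and \ref{thm:off}]
In every dimension $d\ge2$ and at every temperature, the flip history of the spin at the origin almost surely determines a sufficiently fine discretization of any smooth domain, up to the lattice symmetries. For $d=2$ and plus boundary conditions, a simply connected domain can be recovered to each fixed accuracy in time polynomial in $\delta^{-1}$ if and only if the temperature is critical.
\end{theorem*}

Results on learning an Ising model from its dynamics, such as \cite{BGS}, observe all of the spins. The idea closest to ours comes from quantum control. In \cite{BBBG,BM}, a spin network is controlled or identified from an accessible set of sites, by repeatedly passing from a site to its only unexplored neighbor. In a square of side $n$ this requires about $n$ accessible sites. Here only one site is accessible, the graph is unknown, and the neighbors of that site are exchanged by symmetries. We overcome this with a symmetry-breaking pattern and with the nonlinear dependence of the rates on the neighboring spins.

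\subsection{Notation}

Let $d\ge2$ and let $|x|$ be the $\ell^1$ norm on $\Z^d$. Write
\[
B_r=\{x:|x|\le r\},\qquad V_r=\{x:|x|=r\},\qquad N(x)=x+V_1 .
\]
Let $\Gamma$ be the group of the $2^dd!$ linear isometries of $\Z^d$.

\subsubsection{Ising Model and Glauber Dynamics}
Fix $\beta>0$. For a finite set $\Lambda$ and a boundary condition $\xi\in\{\pm1\}^{\Z^d\setminus\Lambda}$, the Ising measure $\mu=\mu_\Lambda^\xi$ gives a configuration $\sigma$ extending $\xi$ a weight proportional to $\exp(\beta\sum\sigma_x\sigma_y)$, the sum being over the edges that meet $\Lambda$. For $d=2$ the critical point is $\beta_c=\frac12\log(1+\sqrt2)$.

Put $S_x=\sum_{y\in N(x)}\sigma_y$, which is an even integer, and let $\sigma^x$ be $\sigma$ with the spin at $x$ flipped. The dynamics has generator
\[
Lf(\sigma)=\sum_{x\in\Lambda}c(\sigma_xS_x)\,\bigl(f(\sigma^x)-f(\sigma)\bigr).
\]
The function $c$ is fixed, positive and nonincreasing, and satisfies detailed balance, $c(-s)=e^{2\beta s}c(s)$. We assume that
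\begin{equation}\label{eq:a}
a(s):=\sqrt{c(s)c(-s)}\quad\text{is injective on }\{0,2,\dots,2d\}.
\end{equation}
This covers the heat-bath dynamics, where $a(s)=(2\cosh\beta s)^{-1}$, and the Metropolis dynamics, where $a(s)=e^{-\beta|s|}$. The \emph{history} is the process $(\sigma_0(t))_{t\ge0}$. Its law is unchanged when an element of $\Gamma$ is applied to the whole system. We therefore write
\[
\bar\mu(f)=\frac1{|\Gamma|}\sum_{g\in\Gamma}\mu(f\circ g)
\]
for the symmetrized expectation.

\subsubsection{Lattice Domains}
Let $\Lambda\supset B_6$, and let $U(\Lambda)$ be the connected component of the origin in $\{x:x+B_1\subset\Lambda\}$. The \emph{body} of $\Lambda$ is
\[
\body(\Lambda)=\Lambda\cap\bigl(U(\Lambda)+B_2\bigr).
\]
If $\Omega\ni0$ is a bounded connected open set with $C^1$ boundary, then $\Lambda=\{x:\delta x\in\Omega\}$ equals its body for all small $\delta$. Indeed, from a site near the boundary, move in the coordinate direction closest to the inward normal. From the second step on, all neighbors of the current site lie in $\Lambda$, and the path reaches the bulk.

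\subsubsection{Planar Domains}
A finite set $\Lambda\subset\Z^2$ is a \emph{Jordan set} if the union of the closed squares of side $\delta$ centered at the points of $\delta\Lambda$ is homeomorphic to a closed disk. We denote the interior of this union by $\Omega_\delta(\Lambda)$.

For $\rho>1$, let $\cC_\rho$ be the set of simply connected domains $\Omega$ with $\rho^{-1}\mathbb D\subset\Omega\subset\rho\mathbb D$. Let $\varphi_\Omega:\mathbb D\to\Omega$ be the conformal map with $\varphi_\Omega(0)=0$ and $\varphi_\Omega'(0)>0$. The set $\cC_\rho$ is compact in the Carath\'eodory topology, which is that of locally uniform convergence of $\varphi_\Omega$. The distance between shapes is
\[
\dist(\Omega,\Omega')=\min_{g\in\Gamma}\sum_{k\ge1}2^{-k}\sup_{|z|\le1-1/k}\bigl|\varphi_{g\Omega}(z)-\varphi_{\Omega'}(z)\bigr| .
\]

\subsection{Main Results}

The first two results hold for all $d\ge2$ and $\beta>0$.

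\begin{theorem}[Exact reconstruction]\label{thm:exact}
Let $\Lambda,\Lambda'\supset B_6$ be finite sets with arbitrary boundary conditions. If their stationary histories have the same law on $[0,t_0]$ for some $t_0>0$, then
\[
\body(\Lambda')=g\,\body(\Lambda)\qquad\text{for some }g\in\Gamma .
\]
Moreover, there is a measurable function of the history on $[0,\infty)$ which almost surely equals the $\Gamma$-orbit of $\body(\Lambda)$, for every such $\Lambda$, every boundary condition and every initial configuration.
\end{theorem}

\begin{remark*}
The body cannot be replaced by $\Lambda$ in general. Attach a path of width one to a large square, either straight or with a bend in the middle. With plus boundary conditions the two Markov chains are isomorphic, although the two sets are not isometric.
\end{remark*}

\begin{theorem}[Local statistics from one spin]\label{thm:local}
For every function $f$ of finitely many spins there are $R<\infty$ and a polynomial $\cP$ in two noncommuting variables such that
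\[
\bar\mu(f)=\mu\bigl(\cP(L,\sigma_0)\,1\bigr)
\]
for every finite $\Lambda\supset B_R$ and every boundary condition. Here $\sigma_0$ acts by multiplication. Thus $\bar\mu(f)$ is a fixed finite linear combination of derivatives, at time zero, of multi-time correlations of the stationary history.
\end{theorem}

The next two results concern $d=2$ with plus boundary conditions.

\begin{theorem}[Polynomial time at criticality]\label{thm:critical}
Let $\beta=\beta_c$, $\rho>1$ and $\varepsilon>0$. There are $K<\infty$ and $\delta_0>0$ and, for each $\delta<\delta_0$, a $\cC_\rho$-valued function $\widehat\Omega$ of the history on $[0,\delta^{-K}]$ with the following property. For every Jordan set $\Lambda$ with $\Omega_\delta(\Lambda)\in\cC_\rho$, and every initial configuration,
\[
\mathbb P\bigl[\dist\bigl(\widehat\Omega,\Omega_\delta(\Lambda)\bigr)<\varepsilon\bigr]\ge1-\varepsilon .
\]
\end{theorem}

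\begin{theorem}[Exponential time away from criticality]\label{thm:off}
Let $\beta\ne\beta_c$. There is $C<\infty$ such that, whenever $\Lambda$ and $\Lambda'$ are finite and contain $[-n,n]^2\cap\Z^2$, the laws of their stationary histories on $[0,T]$ are within total variation distance $C(1+T)e^{-n/C}$.
\end{theorem}

\subsection{Applications}

\subsubsection{Pattern Probabilities and Conformal Data}
By Theorem \ref{thm:local}, the pattern probabilities studied in \cite{GHP}, averaged over $\Gamma$, can all be measured at a single site. Their higher-order corrections were expected in \cite{GHP} to carry geometric information beyond the conformal radius. Propositions \ref{prop:moments} and \ref{prop:separate} show that these corrections determine the conformal map completely, up to $\Gamma$.

\subsubsection{Unknown Sign and Temperature}
Suppose that only the flip times are recorded, so that the history is known up to a global sign. Changing this sign amounts to replacing $\xi$ by $-\xi$. This does not affect Theorem \ref{thm:exact}. It does not affect Theorem \ref{thm:critical} either, because its proof estimates only spin-flip invariant functions.

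For heat-bath dynamics the temperature can be recovered too. Formula \eqref{eq:T0} below does not involve $\beta$, and it shows that the law of the history determines the moments of $a(S_0)^2$. The smallest value of this random variable is $(2\cosh2d\beta)^{-2}$.

\subsubsection{Consistent Estimation}
Let $T(\delta)$ grow faster than every power of $\delta^{-1}$. Letting $\varepsilon$ tend to zero slowly in Theorem \ref{thm:critical} gives an estimator, based on the history on $[0,T(\delta)]$, whose error tends to zero in probability. By Theorem \ref{thm:off}, no such estimator exists for $\beta\neq\beta_c$ if $\log T(\delta)=o(\delta^{-1})$. Our exponent $K$ comes from a compactness argument and is not explicit. We do not know whether one exponent serves for all $\varepsilon$.

\subsection{Proof Outline}

\begin{itemize}
\item Section \ref{sec:algebra} considers the algebra generated by the symmetrized generator and $\sigma_0$. The expectation of any function in this algebra is determined by the history. We show that the algebra contains the unordered list of local fields at the neighbors of the origin, on the event that these neighbors are plus.
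\item Section \ref{sec:frames} uses the event that the entries of this list are all distinct. This event selects exactly one element of $\Gamma$, and so provides a coordinate frame. In this frame we isolate the flip of each site in turn. The flip of a site is the zero operator exactly when the site is outside $\Lambda$.
\item Section \ref{sec:fermions} treats the critical planar model. Finite differences of fermion correlations near the origin converge to Pfaffians of Taylor coefficients of a conformally covariant kernel. Only the averages of these Pfaffians over $\Gamma$ are observable, and we prove that the averages determine the domain.
\item Section \ref{sec:estimation} turns Theorem \ref{thm:local} into an estimator. This needs a polynomial bound on the relaxation time in arbitrary domains, which is proved in Appendix \ref{app:gap}.
\end{itemize}
The theorems are deduced in Section \ref{sec:proofs}.

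\section{The Algebra of a Single Spin}\label{sec:algebra}

\subsection{Audible Functions}

We need identities that hold in all domains at once. Let $\cX$ be the set of pairs $(\Lambda,\sigma)$ with $\Lambda\supset B_6$ finite and $\sigma\in\{\pm1\}^{\Z^d}$. Fixing $\Lambda$ and the spins outside it divides $\cX$ into finite blocks, each of which is the state space of one dynamics. We identify functions on $\cX$ with diagonal matrices. Let $X_x$ be the permutation matrix that flips the spin at $x$. For $D\subset\Z^d$, set
\[
T_D=\sum_{x\in D}\one_{x\in\Lambda}\,a(S_x)X_x,\qquad W=\sum_{x\in\Lambda}c(\sigma_xS_x),\qquad H=T_{\Z^d}-W,
\]
and abbreviate $T_{\{x\}}$ to $T_x$. The matrix $H$ is symmetric and preserves the blocks. On each block, detailed balance gives $H=\mu^{1/2}L\mu^{-1/2}$.

\begin{definition}
Let $\cA$ be the real unital algebra generated by $H$ and $\sigma_0$. A function on $\cX$ is \emph{audible} if it belongs to $\cA$. A set is audible if its indicator is.
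\end{definition}

The algebra $\cA$ is closed under transposition, and its elements commute with the action of $\Gamma$ on $\cX$.

\begin{lemma}\label{lem:audible}
If $f=\cP(H,\sigma_0)$ is a function, then $\mu(f)=\mu(\cP(L,\sigma_0)1)$ on every block. This number is determined by the law of the stationary history on any interval $[0,t_0]$.
\end{lemma}

\begin{proof}
Conjugation by $\mu^{1/2}$ fixes diagonal matrices, so $\cP(L,\sigma_0)=f$. For $i_0,\dots,i_m\in\{0,1\}$,
\begin{equation}\label{eq:multi}
\mathbb E\Bigl[\prod_{j=0}^m\sigma_0(s_1+\dots+s_j)^{i_j}\Bigr]=\mu\bigl(\sigma_0^{i_0}e^{s_1L}\sigma_0^{i_1}\cdots e^{s_mL}\sigma_0^{i_m}1\bigr).
\end{equation}
Differentiating once in each $s_j$ at zero produces all monomials in $L$ and $\sigma_0$.
\end{proof}

We use two rules, valid in any unital algebra of matrices.
\begin{enumerate}
\item[(R1)] If $f_1,\dots,f_k$ are functions in the algebra, each taking finitely many values, then any function of $(f_1,\dots,f_k)$ is in the algebra. This is polynomial interpolation.
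\item[(R2)] If $f$ is such a function and $A$ is in the algebra, then so is
\[
A^f:=A-\sum_v\one_{f=v}\,A\,\one_{f=v}.
\]
The matrix $A^f$ keeps exactly those entries of $A$ along which $f$ changes.
\end{enumerate}
All the functions to which we apply these rules are local, so they take finitely many values.

Since $S_x$ is even and changes by $\pm2$ when a neighbor flips, \emph{a single flip changes $|S_x|$ if and only if it occurs in $N(x)$}. Hence
\begin{equation}\label{eq:cut}
H^{|S_x|}=T_{N(x)},\qquad (T_D)^{|S_x|}=T_{D\cap N(x)} .
\end{equation}

\subsection{The First Two Layers}

\begin{lemma}\label{lem:first}
The algebra $\cA$ contains $|S_0|$, $X_0$ and $\one_{S_0=2d}$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:T0}
T_0=\tfrac12(H-\sigma_0H\sigma_0),\qquad T_0^2=a(S_0)^2 .
\end{equation}
By \eqref{eq:a} and (R1), $|S_0|$ is audible, and $X_0=a(S_0)^{-1}T_0\in\cA$.

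By \eqref{eq:cut}, $\cA$ contains $H_1=H-T_0-T_{V_1}=T_{\Z^d\setminus B_1}-W$. The first term on the right commutes with $X_0$. Therefore $\sigma_0(H_1-X_0H_1X_0)$ is the function
\[
W|_{\sigma_0=-1}-W|_{\sigma_0=+1}=c(-S_0)-c(S_0)+\sum_{y\in V_1}\Bigl[c\bigl(\sigma_y(S_y'-1)\bigr)-c\bigl(\sigma_y(S_y'+1)\bigr)\Bigr],
\]
where $S'_y=S_y-\sigma_0$. As $c$ is nonincreasing, the bracket indexed by $y$ is zero or has the sign of $\sigma_y$. Also $c(-2d)>c(2d)$. So this audible function is positive when $S_0=2d$ and negative when $S_0=-2d$. Now apply (R1).
\end{proof}

Let $E\subset\cX$ be the set on which all spins of $B_1$ are plus. It is audible by Lemma \ref{lem:first}. Each $y\in V_1$ has $2d-1$ neighbors in $V_2$. Let $k_y$ be the number of them that are plus, and encode the unordered list of these numbers by the polynomial
\[
\Pi(q)=\sum_{y\in V_1}q^{k_y}.
\]

\begin{lemma}\label{lem:second}
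Every level set of $\Pi$ in $E$ is audible.
\end{lemma}

\begin{proof}
For $1\le j\le d$, consider
\[
Y_j=\one_{|S_0|=2d-2j}\,H\cdots\one_{|S_0|=2d-4}\,H\,\one_{|S_0|=2d-2}\,H\,\one_{S_0=2d}\in\cA .
\]
Reading from the right, each step turns a plus spin of $V_1$ into a minus spin. The sites of $V_1$ are pairwise non-adjacent, so these flips do not change any $S_y$ with $y\in V_1$. Hence
\[
Y_j=j!\sum_{I\subset V_1,\ |I|=j}\ \prod_{y\in I}a(S_y)X_y\ \one_{S_0=2d},
\qquad
Y_j^\top Y_j=j!^2\,\one_{S_0=2d}\sum_{|I|=j}\ \prod_{y\in I}a(S_y)^2 .
\]
In the second identity we used that the flipped configuration determines both $I$ and the starting configuration.

On $\{S_0=2d\}$ we have thus obtained the first $d$ elementary symmetric functions of the numbers $a(S_y)^2$. By Newton's identities we have their power sums of orders $0,\dots,d$. These numbers belong to a fixed set of $d+1$ distinct values, so a Vandermonde system gives the multiplicity of each value. Thus the unordered list $(|S_y|)_{y\in V_1}$ is audible on $\{S_0=2d\}$.

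Conjugating by $X_0$, we obtain this list on $E$ for both values of the spin at the origin. As $S_y=2k_y-2d+1+\sigma_0$, the two lists are those of $2|k_y-d+1|$ and $2|k_y-d|$. They determine
\[
q^{1-d}\,\Pi(q)+q^{d-1}\,\Pi(1/q)\qquad\text{and}\qquad q^{-d}\,\Pi(q)+q^{d}\,\Pi(1/q).
\]
This linear system has determinant $q-1/q\neq0$, so they determine $\Pi$.
\end{proof}

\section{Frames and Propagation}\label{sec:frames}

\subsection{Breaking the Lattice Symmetry}

Define a pattern $\tau$ on $B_2$ as follows. It is plus on $B_1$, and for $z\in V_2$ the spin $\tau_z$ is the sign of the first nonzero coordinate of $z$. For $g\in\Gamma$, let
\[
F_g=\{(\Lambda,\sigma):\sigma_{gx}=\tau_x\text{ for all }x\in B_2\},\qquad F=\bigcup_{g\in\Gamma}F_g,\qquad F_*=F_{\mathrm{id}} .
\]

\begin{lemma}\label{lem:pointer}
The set $F$ is audible. The sets $F_g$ are disjoint, and no single flip leads from one of them to another.
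\end{lemma}

\begin{proof}
A direct count for $\tau$ gives $k_{e_i}=2d-i$ and $k_{-e_i}=i-1$. These $2d$ numbers are distinct. So $\tau$ has trivial stabilizer, the $F_g$ are disjoint, and $\Pi=1+q+\dots+q^{2d-1}$ on $F$.

Conversely, suppose that a configuration in $E$ has this value of $\Pi$. The sites $y,y'$ with $k_y=2d-1$ and $k_{y'}=0$ have no common neighbor in $V_2$, so $y'=-y$. After applying an element of $\Gamma$ we may assume $y=e_1$. Then every $z\in V_2$ with $z_1\neq0$ carries the sign of $z_1$. Each remaining $y''\in V_1$ has exactly one plus spin among $y''\pm e_1$. Within the hyperplane $\{z_1=0\}$ the counts are therefore a permutation of $0,\dots,2d-3$. By induction on the dimension, the case of dimension one being immediate, the configuration lies in $F$. So $F$ is audible by Lemma \ref{lem:second}.

Finally, every configuration in $F$ is odd on $V_2$:
\begin{equation}\label{eq:odd}
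\sigma_{-z}=-\sigma_z\qquad(z\in V_2).
\end{equation}
Hence two distinct images of $\tau$ differ in at least two sites.
\end{proof}

\begin{definition}
Consider the matrices $A\in\cA$ with $A=\sum_g\one_{F_g}A\one_{F_g}$. Let $\cB$ be the unital algebra formed by their restrictions to $F_*$.
\end{definition}

By $\Gamma$-equivariance, such a matrix $A$ is determined by its restriction. In particular,
\begin{equation}\label{eq:lift}
b\in\cB\text{ is a function}\quad\Longrightarrow\quad\sum_{g\in\Gamma}(\one_{F_*}b)\circ g\ \text{ is audible}.
\end{equation}
On $F_*$ the spins of $B_2$ are frozen. We write $\wT_D=T_{D\setminus B_2}$, regarded as a matrix on $F_*$. By Lemma \ref{lem:pointer}, $\cB$ contains the restriction of $\one_FH\one_F$, which is $\wT_{\Z^d}-W$. The identities \eqref{eq:cut} hold for these restricted matrices.

We can still read the local fields at the frozen sites of $V_2$, by leaving $F$ for one step.

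\begin{lemma}\label{lem:read}
The algebra $\cB$ contains $|S_{2e_1}|$ and, for every $z\in V_2$, the function $a(S_z)^2-a(S_{-z})^2$.
\end{lemma}

\begin{proof}
Flipping $z\in V_2$ in the pattern $\tau$ changes $\Pi$ by
\[
(q^{-\tau_z}-1)\sum_{y\in V_1\cap N(z)}q^{k_y}.
\]
This expression is nonzero and determines $z$. Indeed, its derivative at $q=1$ has the sign of $-\tau_z$. Knowing $\tau_z$, we recover $V_1\cap N(z)$ because the $k_y$ are distinct, and this set determines $z$.

Let $E_z$ be the level set of $\Pi$ in $E$ that contains the pattern $\tau^z$, and put
\[
Y_z=\one_F\,H\,\one_{E_z}\,H\,\one_F\in\cA .
\]
The sets $E_z$ and $F$ are disjoint. From $\sigma\in F_*$, the only flip leading into $E_z$ is the flip of $z$. From $\sigma^z$, by \eqref{eq:odd}, only the flips of $z$ and of $-z$ can lead back into $F$. So the row of $Y_z$ indexed by $\sigma$ has diagonal entry $a(S_z)^2$ and at most one other nonzero entry. That entry is at the configuration $(\sigma^z)^{-z}$, it is present exactly when this configuration lies in $F$, and it then equals $a(S_z)a(S_{-z})$.

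This description of the off-diagonal entry is symmetric in $z$ and $-z$. Hence $Y_z-Y_{-z}$ is diagonal, and its restriction to $F_*$ is $a(S_z)^2-a(S_{-z})^2$.

For $z=2e_1$, the configuration $(\sigma^z)^{-z}$ has $k_{e_1}=k_{e_2}=2d-2$, so it is not in $F$. Thus $Y_{2e_1}$ is itself diagonal, and $a(S_{2e_1})^2\in\cB$.
\end{proof}

\subsection{Propagation}

Below, $\chi\in\cB$ denotes the indicator of a condition on $\Lambda$ alone. Such a function commutes with all our matrices.

\begin{definition}
A site $x$ is \emph{visible under $\chi$} if $\chi|S_w|$ and $\chi\wT_w$ belong to $\cB$ for every $w\in x+B_1$.
\end{definition}

\begin{lemma}\label{lem:start}
The site $2e_1$ is visible under $\chi=1$.
\end{lemma}

\begin{proof}
The sites $e_1$ and $2e_1$ are frozen, so $\wT_{e_1}=\wT_{2e_1}=0$. The function $|S_{e_1}|$ is constant on $F_*$, and $|S_{2e_1}|\in\cB$ by Lemma \ref{lem:read}. By \eqref{eq:cut}, $\wT_{N(2e_1)}\in\cB$. This matrix is the sum of the flips at $3e_1$ and at $2e_1\pm e_j$ for $j\ge2$.

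Take $z=e_1\pm e_j$. Among these sites only $z+e_1$ is adjacent to $z$, and none is adjacent to $-z$. So only the flip at $z+e_1$ changes $a(S_z)^2-a(S_{-z})^2$, and it always does. Lemma \ref{lem:read} and (R2) give $\wT_{2e_1\pm e_j}\in\cB$. Subtracting, $\wT_{3e_1}\in\cB$. Each of these sites $w$ lies in $\Lambda$, so $\wT_w^2=a(S_w)^2$ and $|S_w|\in\cB$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $x$ be visible under $\chi$, and let $w\in(x+B_2)\setminus B_2$. Then $\cB$ contains
\[
\chi\wT_w,\qquad\chi\one_{w\in\Lambda},\qquad\chi\one_{w\in\Lambda}|S_w| .
\]
\end{lemma}

\begin{proof}
For orthogonal $u,v\in V_1$ we have $N(x+u)\cap N(x+v)=\{x,x+u+v\}$. Two applications of \eqref{eq:cut}, followed by subtraction of $\chi\wT_x$, give $\chi\wT_{x+u+v}\in\cB$. Next, $N(x+u)$ consists of $x$, the sites $x+u+v$ with $v\perp u$, and $x+2u$. Subtracting again gives $\chi\wT_{x+2u}\in\cB$. This proves $\chi\wT_w\in\cB$ for all $w\in x+B_2$. For $w\notin B_2$,
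\[
(\chi\wT_w)^2=\chi\,\one_{w\in\Lambda}\,a(S_w)^2,
\]
and (R1) gives the other two functions.
\end{proof}

\begin{proposition}\label{prop:propagation}
Let $U\supset B_5$ be finite and connected, and let $\chi_U=\one\{U+B_1\subset\Lambda\}$. Then $\chi_U\in\cB$, and every site of $U\setminus B_3$ is visible under $\chi_U$. Moreover, $\chi_U\one_{w\in\Lambda}\in\cB$ for every $w\in U+B_2$.
\end{proposition}

\begin{proof}
Suppose that $x$ is visible under $\chi$, and that $x'\in N(x)$ satisfies $(x'+B_1)\cap B_2\subset x+B_1$. Since $x'+B_1\subset x+B_2$, Lemma \ref{lem:step} shows that $\chi'=\chi\one\{x'+B_1\subset\Lambda\}$ lies in $\cB$ and that $x'$ is visible under $\chi'$. Sites visible under $\chi$ remain visible under $\chi'$.

Starting from Lemma \ref{lem:start}, this applies to the steps $2e_1\to3e_1\to4e_1$, and then to every step inside $U\setminus B_3$. The latter set is connected: $V_4\cup V_5$ is connected because $d\ge2$, and a path in $U$ from outside $B_3$ to the origin meets $V_4$ before $B_3$. Since $B_6\subset\Lambda$ always holds, the product of the indicators collected along the way is $\chi_U$.

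Finally, a site of $U+B_2$ either belongs to $B_6\subset\Lambda$, or lies outside $B_2$ and within distance two of $U\setminus B_3$. In the second case apply Lemma \ref{lem:step}.
\end{proof}

\begin{corollary}\label{cor:spins}
Let $R\ge5$ and $\chi=\chi_{B_R}$. Then $\chi\sigma_w\in\cB$ for every $w\in B_R\setminus B_2$.
\end{corollary}

\begin{proof}
We omit the factor $\chi$. By Proposition \ref{prop:propagation}, $\cB$ contains $|S_y|$ and $X_y=a(S_y)^{-1}\wT_y$ for $3\le|y|\le R+1$. Write $\nabla_yf=\frac12(f-X_yfX_y)$. Let $x\in\{2e_1\}\cup(B_R\setminus B_2)$, and let $y\neq y'$ be neighbors of $x$ outside $B_2$. Then $\cB$ contains
\[
\tfrac12\nabla_yS_x^2=\sigma_y(S_x-\sigma_y)\qquad\text{and}\qquad\tfrac12\nabla_{y'}\nabla_yS_x^2=\sigma_y\sigma_{y'} .
\]
For $x=2e_1$ and $x=3e_1$, the only frozen neighbor is $x-e_1$, and its spin is plus. Subtracting the products $\sigma_y\sigma_{y'}$ from the first expression leaves $\sigma_y$. Thus $\sigma_{3e_1},\sigma_{4e_1}\in\cB$. Every site of the connected set $B_R\setminus B_2$ is joined to one of these two by a path of even length in that set. Multiply the products $\sigma_y\sigma_{y'}$ along this path.
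\end{proof}

\section{Fermionic Observables and Conformal Moments}\label{sec:fermions}

In this section $d=2$, $\beta=\beta_c$, the boundary conditions are plus, and all lattice domains are Jordan sets.

\subsection{Discrete Observables}

A corner is a site together with one of its four adjacent faces. The fermion at a corner is the product of the spin at the site and the Kadanoff--Ceva disorder operator at the face \cite{KC}. We use two of the four translation classes of corners, and label them $\zeta=(p,x)\in\{1,2\}\times\Z^2$. For distinct corners $\zeta_1,\dots,\zeta_{2n}$, the product of the fermions is the local function
\[
\Psi_{\zeta_1,\dots,\zeta_{2n}}=\pm\prod_{i}\sigma_{x_i}\prod_{yy'\in\gamma}e^{-2\beta_c\sigma_y\sigma_{y'}} .
\]
Here $\gamma$ is the set of edges crossed by dual paths that join the faces in pairs, inside a box containing the corners, and the sign follows the standard convention. This function is spin-flip invariant and does not depend on $\Lambda$. Put $G_\Lambda(\zeta,\zeta')=\mu_\Lambda^+(\Psi_{\zeta,\zeta'})$.

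For a simply connected domain $\Omega\ni0$, write $u=\varphi_\Omega^{-1}$ and define
\[
\mathsf A_\Omega(z,w)=\frac{\sqrt{u'(z)}\sqrt{u'(w)}}{u(z)-u(w)},\qquad
\mathsf S_\Omega(z,w)=\frac{\sqrt{u'(z)}\,\overline{\sqrt{u'(w)}}}{1-u(z)\overline{u(w)}} .
\]
Up to a constant, $\mathsf S_\Omega$ is the Szeg\H o kernel. We use the following known facts, for corners in a box contained in the domains concerned. See \cite{HS,Hon}, \cite[\S\S3--5]{GHP} and \cite{CHI21}. The convergence for general Carath\'eodory limits is the two-fermion case of \cite[Theorem 1.2]{CHI21}.

\begin{enumerate}
\item[(F1)] The kernel $G_\Lambda$ is antisymmetric, and $\mu^+_\Lambda(\Psi_{\zeta_1,\dots,\zeta_{2n}})=\Pf[G_\Lambda(\zeta_i,\zeta_j)]$.
\item[(F2)] The lattice singularity does not depend on the domain. That is, $x\mapsto(G_\Lambda-G_{\Lambda'})((p,x),\zeta')$ is discrete harmonic inside the box, once a suitable value is assigned at $(p,x)=\zeta'$.
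\item[(F3)] Suppose that $\Omega_\delta(\Lambda_\delta)\to\Omega$ in the Carath\'eodory sense, $\delta x\to z$ and $\delta y\to w$. Then, locally uniformly in $z\ne w$,
\[
\delta^{-1}G_{\Lambda_\delta}\bigl((p,x),(p',y)\bigr)\longrightarrow k^{pp'}_\Omega(z,w):=\operatorname{Re}\bigl[\alpha_1\eta_p\eta_{p'}\mathsf A_\Omega(z,w)+\alpha_2\eta_p\overline{\eta_{p'}}\,\mathsf S_\Omega(z,w)\bigr].
\]
Here $\alpha_1,\alpha_2,\eta_1,\eta_2$ are nonzero complex constants with $\eta_1/\eta_2\notin\mathbb R$.
\end{enumerate}
Since $\eta_1/\eta_2$ is not real, $\mathsf S_\Omega$ is a fixed complex linear combination of the four kernels $k_\Omega^{pp'}$.

\subsection{Scaling Limits of Local Statistics}

Take the square $\Omega^0=(-1,1)^2$ as a reference domain, with discretization $\Lambda^0_\delta=[-1/\delta,1/\delta]^2\cap\Z^2$. The difference $k_\Omega-k_{\Omega^0}$ is smooth near $(0,0)$, since the poles cancel.

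Let $\mathcal W$ be the real vector space with basis $v=(p,\mathbf j)$, where $p\in\{1,2\}$ and $\mathbf j\in\Z_{\ge0}^2$ is a multi-index. Give $v$ the weight $|v|=|\mathbf j|+\frac12$. Define an antisymmetric bilinear form on $\mathcal W$ by
\[
\kappa_\Omega\bigl((p,\mathbf j),(p',\mathbf j')\bigr)=\partial^{\mathbf j}\otimes\partial^{\mathbf j'}\bigl(k^{pp'}_\Omega-k^{pp'}_{\Omega^0}\bigr)(0,0),
\]
where the derivatives are real partial derivatives in the first and second variable.

\begin{definition}
For $\mathbf v=(v_1,\dots,v_{2n})\in\mathcal W^{2n}$, the \emph{moment} of $\Omega$ is
\[
M_{\mathbf v}(\Omega)=\frac18\sum_{g\in\Gamma}\Pf\bigl[\kappa_{g\Omega}(v_i,v_j)\bigr].
\]
\end{definition}

The moment is multilinear in $\mathbf v$. By the formulae above, it is continuous in $\Omega\in\cC_\rho$. The next proposition realizes it through local statistics. The use of fermions to produce higher-order lattice fields is in the spirit of \cite{HKV}.

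\begin{proposition}\label{prop:moments}
Let $\mathbf v$ be a tuple of basis vectors, and let $D=\sum_i|v_i|$. There are finitely many spin-flip invariant local functions $f_l$, and coefficients $\theta_l(\delta)$ bounded as $\delta\to0$, such that
\[
\delta^{-D}\sum_l\theta_l(\delta)\,\bar\mu^+_\Lambda(f_l)-M_{\mathbf v}\bigl(\Omega_\delta(\Lambda)\bigr)\longrightarrow0\qquad(\delta\to0),
\]
uniformly over Jordan sets with $\Omega_\delta(\Lambda)\in\cC_\rho$.
\end{proposition}

\begin{proof}
By compactness of $\cC_\rho$ and continuity of $M_{\mathbf v}$, it suffices to treat a sequence with $\Omega_\delta(\Lambda_\delta)\to\Omega$. Put $G^\dagger=G_{\Lambda_\delta}-G_{\Lambda^0_\delta}$.

Choose lattice squares $Q_1\subset Q_2$ centered at the origin, of sides about $r/\delta$ and $2r/\delta$, where $r$ is small enough that both lie well inside the two domains. Let $\omega_1,\omega_2$ be their discrete Poisson kernels. Applying (F2) in the first variable, and then in the second by antisymmetry, gives
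\[
G^\dagger\bigl((p,x),(p',y)\bigr)=\sum_{x'\in\partial Q_2}\ \sum_{y'\in\partial Q_1}\omega_2(x,x')\,\omega_1(y,y')\,G^\dagger\bigl((p,x'),(p',y')\bigr)
\]
for $x,y\in Q_1$ with $(p,x)\ne(p',y)$. The right side is harmonic in each variable, and it is $O(\delta)$ by (F3). Interior estimates for discrete harmonic functions then bound each of its finite differences of total order $j$ by $O(\delta^{1+j})$, away from $\partial Q_1$. By Arzel\`a--Ascoli and (F3), $\delta^{-1}G^\dagger$ converges near $(0,0)$ to $k_\Omega-k_{\Omega^0}$, together with all its rescaled finite differences.

Represent $v_i=(p_i,\mathbf j_i)$ by the finite difference of order $\mathbf j_i$ on corners of class $p_i$, based at a fixed site. Choose these sites so far apart that different indices $i$ use disjoint sets of corners. Write $G^\dagger(v_i,v_j)$ for the result of applying two such differences to $G^\dagger$. Then
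\begin{equation}\label{eq:pflimit}
\delta^{-D}\Pf\bigl[G^\dagger(v_i,v_j)\bigr]\longrightarrow\Pf\bigl[\kappa_\Omega(v_i,v_j)\bigr].
\end{equation}
By multilinearity, the Pfaffian on the left is a fixed linear combination of Pfaffians of $G^\dagger$ on tuples of distinct corners. Expand each of these by the identity
\[
\Pf(A-A')=\sum_I\pm\Pf(A|_I)\Pf(A'|_{I^c}),
\]
where $I$ runs over subsets of even size. By (F1), we obtain $\sum_l\theta_l(\delta)\mu^+_{\Lambda_\delta}(f_l)$. Each $f_l$ is a fixed function $\Psi$ or the constant $1$. The coefficients involve only expectations of fixed local functions in $\Lambda_\delta^0$, so they are bounded and independent of $\Lambda_\delta$. Finally, apply \eqref{eq:pflimit} to the eight sequences $g\Lambda_\delta$ and average.
\end{proof}

\subsection{The Moments Determine the Domain}

We have to separate one Pfaffian from an average of eight. This is possible because distinct domains give forms that differ in infinitely many directions.

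\begin{lemma}\label{lem:rank}
If $\Omega\neq\Omega'$, then $\kappa_\Omega-\kappa_{\Omega'}$ has infinite rank.
\end{lemma}

\begin{proof}
Suppose that the rank is finite. Then the matrix of Taylor coefficients of $\mathsf S_\Omega-\mathsf S_{\Omega'}$ in $(z,\bar w)$ has finite rank too. Let $u$ and $\tilde u$ be the inverses of $\varphi_\Omega$ and $\varphi_{\Omega'}$. We have
\[
\mathsf S_\Omega(z,w)=\sum_{k\ge0}b_k(z)\overline{b_k(w)},\qquad b_k=\sqrt{u'}\,u^k,
\]
and $b_k$ vanishes at $0$ to order exactly $k$. So for every polynomial $\ell$,
\[
\ell(\partial_{\bar w})\,\mathsf S_\Omega(z,w)\big|_{w=0}=\sqrt{u'(z)}\,P_\ell(u(z)),
\]
where $\ell\mapsto P_\ell$ is a degree-preserving linear bijection of $\mathbb C[t]$. Define $\tilde b_k$ and $\tilde P_\ell$ similarly for $\Omega'$. By the finite rank assumption,
\[
\sqrt{u'}\,P_\ell(u)=\sqrt{\tilde u'}\,\tilde P_\ell(\tilde u)\qquad\text{near }0
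\]
for all $\ell$ in a subspace of finite codimension. The corresponding polynomials $P_\ell$ form a subspace of finite codimension, which must contain both $P(t)$ and $tP(t)$ for some $P\neq0$. Dividing the two resulting identities gives $u=\mathcal R(\tilde u)$, where $\mathcal R$ is rational and its numerator has degree one more than its denominator.

By symmetry, $\tilde u$ is a rational function of $u$. So $\mathcal R$ is a M\"obius map. It fixes $\infty$ and $0$, hence $u=\lambda\tilde u$ near $0$ for some $\lambda>0$. Then
\[
\mathsf S_\Omega(z,w)-\mathsf S_{\Omega'}(z,w)=\sum_{k\ge0}(\lambda^{2k+1}-1)\,\tilde b_k(z)\overline{\tilde b_k(w)} .
\]
The Taylor coefficients of the $\tilde b_k$ form a triangular matrix with nonzero diagonal, so finite rank forces $\lambda=1$. Thus $\varphi_\Omega=\varphi_{\Omega'}$ near $0$, hence on $\mathbb D$, and $\Omega=\Omega'$.
\end{proof}

\begin{proposition}\label{prop:separate}
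If $M_{\mathbf v}(\Omega)=M_{\mathbf v}(\Omega')$ for all tuples $\mathbf v$ of basis vectors, then $\Omega'=g\Omega$ for some $g\in\Gamma$.
\end{proposition}

\begin{proof}
By multilinearity the equality holds for all tuples in $\mathcal W$. Suppose that the two orbits are different. Let $\kappa_0=\kappa_\Omega$, and let $\kappa_1,\dots,\kappa_r$ be the forms of the other domains in the union of the two orbits.

For $j=1,\dots,r$ in turn, choose $v_j,v_j'\in\mathcal W$ such that $(\kappa_0-\kappa_j)(v_j,v_j')\ne0$ and both vectors are orthogonal to all previously chosen vectors, for each of the forms $\kappa_0,\dots,\kappa_r$. This is possible by Lemma \ref{lem:rank}: orthogonality imposes finitely many linear conditions, and a form of infinite rank cannot vanish on a subspace of finite codimension.

For $I\subset\{1,\dots,r\}$, let $\mathbf v_I$ be the concatenation of the pairs $(v_j,v_j')$ with $j\in I$. The Pfaffian of $\kappa_i$ on $\mathbf v_I$ equals $\prod_{j\in I}\kappa_i(v_j,v_j')$. Therefore
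\[
\sum_I\Pf\bigl(\kappa_i|_{\mathbf v_I}\bigr)\prod_{j\notin I}\bigl(-\kappa_j(v_j,v_j')\bigr)=\prod_{j=1}^r(\kappa_i-\kappa_j)(v_j,v_j'),
\]
where the empty Pfaffian is $1$. The right side is nonzero for $i=0$ and zero for $i\ge1$. Averaging over each orbit, we find a linear combination of moments and a constant that is nonzero at $\Omega$ and zero at $\Omega'$. This is a contradiction.
\end{proof}

\section{Estimation from a Finite History}\label{sec:estimation}

\begin{proposition}\label{prop:estimate}
Let $d=2$ and $\beta=\beta_c$. Let $f$ be a local function, and let $D\ge0$ and $\rho>1$. There are $R,K<\infty$ and, for all small $\delta$, a function of the history on $[0,\delta^{-K}]$ that is within $\delta^D$ of $\bar\mu(f)$ with probability at least $1-\delta$. This holds for every $\Lambda$ with $B_R\subset\Lambda\subset[-\rho/\delta,\rho/\delta]^2$, every boundary condition and every initial configuration.
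\end{proposition}

\begin{proof}
Take $R$ and $\cP$ from Theorem \ref{thm:local}, whose proof uses only Sections \ref{sec:algebra} and \ref{sec:frames}. Let $m$ be the degree of $\cP$ in $L$. Constants below depend only on $\cP$, $\rho$ and the rates.

In the operator norm for bounded functions, $\|L\|\le C\delta^{-2}$. The matrix $L_s=(e^{sL}-I)/s$ satisfies $\|L_s\|\le\|L\|$ and $\|L_s-L\|\le s\|L\|^2$. Therefore
\[
\bigl|\mu(\cP(L_s,\sigma_0)1)-\bar\mu(f)\bigr|\le Cs\,\delta^{-2m-2}.
\]
Choose $s=\delta^{D+2m+3}$, so that this error is $o(\delta^D)$. By \eqref{eq:multi}, $\mu(\cP(L_s,\sigma_0)1)$ is the stationary mean of a variable
\[
\Phi_t=\Phi\bigl(\sigma_0(t),\sigma_0(t+s),\dots,\sigma_0(t+ms)\bigr),\qquad|\Phi|\le Cs^{-m},
\]
where $\Phi$ does not depend on $\Lambda$. Our estimator is the average of $\Phi_t$ over $t\in[T/2,T-1]$, with $T=\delta^{-K}$.

Let $\lambda$ be the spectral gap. By Proposition \ref{prop:gap}, $\lambda\ge\delta^{C}$. In the stationary chain, the Markov property gives
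\[
|\operatorname{Cov}(\Phi_0,\Phi_t)|\le Cs^{-2m}e^{-\lambda(t-ms)_+},
\]
so the estimator has variance at most $Cs^{-2m}\delta^{-C}/T$. Every configuration has probability at least $e^{-C\delta^{-2}}$. So from any initial state, the law at time $T/2$ is within total variation distance $\exp(C\delta^{-2}-\lambda T/2)$ of $\mu$. For $K$ large enough, Chebyshev's inequality completes the proof.
\end{proof}

\section{Proofs of Theorems}\label{sec:proofs}

\subsection{Exact Reconstruction}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $U=U(\Lambda)$, which is finite, connected and contains $B_5$. Consider the following function of a variable domain $\widetilde\Lambda$:
\[
b=\one\bigl\{\widetilde\Lambda\cap(U+B_2)=\body(\Lambda)\bigr\}.
\]
It is the product of $\chi_U$ and of factors $\one_{w\in\widetilde\Lambda}$ or $1-\one_{w\in\widetilde\Lambda}$ with $w\in U+B_2$. So $b\in\cB$ by Proposition \ref{prop:propagation}. By \eqref{eq:lift} and Lemma \ref{lem:audible}, the nonnegative function $\sum_g(\one_{F_*}b)\circ g$ has the same expectation in the two models.

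This expectation is positive in $\Lambda$, because the pattern $\tau$ has positive probability. Hence it is positive in $\Lambda'$, and some $g\in\Gamma$ satisfies
\[
g\Lambda'\cap(U+B_2)=\Lambda\cap(U+B_2).
\]
For $x\in U+B_1$, the set $x+B_1$ lies in $U+B_2$. So it is contained in $g\Lambda'$ if and only if it is contained in $\Lambda$. It follows that $U(g\Lambda')=U$, and then $\body(g\Lambda')=\body(\Lambda)$.

For the second assertion, each chain is finite and irreducible. From any initial state, the time averages of $\prod_i\sigma_0(t+t_i)$ converge almost surely to their stationary means, simultaneously for all finite families of rational $t_i\ge0$. These means determine the stationary law of the history. There are countably many choices of $\Lambda$ and of the spins adjacent to it. Enumerate them, select the first whose stationary means agree with the observed averages, and return the orbit of its body. By the first assertion, the output is almost surely correct.
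\end{proof}

\subsection{Local Statistics}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose that $f$ depends only on the spins in $B_r$, with $r\ge5$, and put $R=r+1$. Define
\[
\hat f=\frac{\mu\bigl(f\mid\sigma_x,\ x\notin B_2\bigr)}{\mu\bigl(F_*\mid\sigma_x,\ x\notin B_2\bigr)} .
\]
By the Markov property, $\hat f$ is a function of the spins in $B_r\setminus B_2$ that depends neither on $\Lambda$ nor on the boundary condition. By construction, $\mu(\one_{F_*}\hat f)=\mu(f)$ for all the measures considered.

Corollary \ref{cor:spins} gives $\chi_{B_r}\hat f\in\cB$. By \eqref{eq:lift},
\[
\frac1{|\Gamma|}\sum_{g\in\Gamma}\bigl(\one_{F_*}\chi_{B_r}\hat f\bigr)\circ g=\cP(H,\sigma_0)
\]
for some polynomial $\cP$. If $\Lambda\supset B_R$, then $\chi_{B_r}=1$ and the left side has expectation $\bar\mu(f)$. Lemma \ref{lem:audible} finishes the proof.
\end{proof}

\subsection{The Critical Point}

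\begin{proof}[Proof of Theorem \ref{thm:critical}]
The pairs $(\Omega,\Omega')\in\cC_\rho^2$ with $\dist(\Omega,\Omega')\ge\varepsilon$ form a compact set. By Proposition \ref{prop:separate}, each such pair is separated by a moment, and the moments are continuous. Hence there are finitely many tuples $\mathbf v$ of basis vectors and a number $\theta>0$ such that the vector $\mathbf M$ of the corresponding moments satisfies
\[
\|\mathbf M(\Omega)-\mathbf M(\Omega')\|_\infty<\theta\quad\Longrightarrow\quad\dist(\Omega,\Omega')<\varepsilon .
\]
Fix a finite subset $\mathcal N\subset\cC_\rho$ whose image under $\mathbf M$ is $\theta/4$-dense in $\mathbf M(\cC_\rho)$.

Proposition \ref{prop:moments} approximates $\mathbf M(\Omega_\delta(\Lambda))$ in terms of finitely many numbers $\bar\mu^+_\Lambda(f_l)$. Let $D$ be the largest total weight of the chosen tuples. Estimate each of these numbers to accuracy $\delta^{D+1}$ by Proposition \ref{prop:estimate}. For some $K$ and all small $\delta$, we obtain a function $\widehat{\mathbf M}$ of the history on $[0,\delta^{-K}]$ such that
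\[
\bigl\|\widehat{\mathbf M}-\mathbf M(\Omega_\delta(\Lambda))\bigr\|_\infty\le\theta/4
\]
with probability $1-O(\delta)$, uniformly in $\Lambda$ and in the initial state. Let $\widehat\Omega\in\mathcal N$ minimize $\|\mathbf M(\widehat\Omega)-\widehat{\mathbf M}\|_\infty$. On the same event, this minimum is at most $\theta/2$. So $\mathbf M(\widehat\Omega)$ is within $3\theta/4$ of $\mathbf M(\Omega_\delta(\Lambda))$, and the distance between the two shapes is less than $\varepsilon$.
\end{proof}

\subsection{Away from the Critical Point}

\begin{proof}[Proof of Theorem \ref{thm:off}]
By the triangle inequality, it suffices to compare $\Lambda$ with $Q=[-n,n]^2\cap\Z^2$. Since $c$ is nonincreasing, the dynamics is attractive. The basic coupling \cite[Chapter III]{Lig} therefore has a stationary version $(\sigma,\sigma')$, with marginals the chains in $\Lambda$ and in $Q$, such that $\sigma\le\sigma'$ at all times. For $x\in B_1$ and any fixed time,
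\[
\mathbb P[\sigma_x\neq\sigma'_x]=\tfrac12\bigl(\mu_Q^+(\sigma_x)-\mu_\Lambda^+(\sigma_x)\bigr)\le\tfrac12\bigl(\mu_Q^+(\sigma_x)-\mu_{\Z^2}^+(\sigma_x)\bigr)\le Ce^{-n/C}.
\]
The last bound is the exponential convergence of the magnetization under plus boundary conditions. It follows from \cite{ABF} for $\beta<\beta_c$ and from \cite{CCS} for $\beta>\beta_c$.

In this coupling, a disagreement at the origin can be created only while some neighbor of the origin disagrees, and then at rate at most $\max c$. The probability of an initial disagreement, plus the expected number created during $[0,T]$, is therefore at most $C(1+T)e^{-n/C}$.
\end{proof}

\appendix

\section{The Spectral Gap in Arbitrary Domains}\label{app:gap}

Lubetzky and Sly \cite{LS} proved a polynomial bound on the critical relaxation time in rectangles. We follow their block recursion. To treat arbitrary subsets, we obtain the spatial mixing input from the inequality of Ding, Song and Sun. A pointwise comparison of this kind, allowing arbitrary pinned spins, appears in \cite{OAI}. We include a proof of the version needed here.

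We use two published results.
\begin{itemize}
\item \cite[Corollary 1.3]{DSS}: for a ferromagnetic Ising model on a finite graph, the covariance of two spins in an arbitrary external field is at most their correlation in zero field.
\item \cite[Theorem 1]{DHN}: in the critical FK-Ising model, the probability of crossing a rectangle of bounded aspect ratio is bounded away from $0$ and $1$, uniformly in the boundary condition.
\end{itemize}

\begin{proposition}\label{prop:gap}
Let $d=2$ and $\beta=\beta_c$. There is $C<\infty$ such that, for every $n\ge2$, every nonempty $\Lambda\subset[-n,n]^2\cap\Z^2$ and every boundary condition, the spectral gap of $L$ is at least $n^{-C}$.
\end{proposition}

\begin{proof}
Suppose that $\Lambda$ lies in a rectangle with $w$ columns and at most $w$ rows, where $w$ is large. Let $P$ and $Q$ be the sites of $\Lambda$ in the leftmost and the rightmost $\lfloor w/3\rfloor$ columns. Let $Z(\alpha,\alpha')$ be the probability that $\sigma_P=\alpha$ and $\sigma_Q=\alpha'$. We claim that, for an absolute constant $\theta>0$,
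\begin{equation}\label{eq:mix}
Z(\alpha,\alpha')\ge\theta\,\mu(\sigma_P=\alpha)\,\mu(\sigma_Q=\alpha').
\end{equation}
We may assume that $P$ and $Q$ are nonempty. Marginals of the Ising measure are log-supermodular \cite{KR}. Hence
\[
h(\alpha,\alpha')=\log\frac{Z(\alpha,\alpha')\,Z(-,-)}{Z(\alpha,-)\,Z(-,\alpha')}
\]
is nonnegative and increasing in each argument. It is thus at most $J:=h(+,+)$. So $Z$ is a product of a function of $\alpha$, a function of $\alpha'$ and a factor in $[1,e^J]$. This gives \eqref{eq:mix} with $e^{-2J}$ in place of $\theta$.

To bound $J$, contract $P$ and $Q$ to single vertices. The joint law of their spins $s,s'$ is proportional to $\exp(\frac J4ss'+h_1s+h_2s')$ for some $h_1,h_2$. Add fields at these two vertices to cancel $h_1$ and $h_2$. Their covariance is then $\tanh(J/4)$. By \cite{DSS}, it is at most their correlation in zero field. By Griffiths' inequality, this correlation increases when $\Lambda$ is replaced by the full $w\times w$ square. It then equals the FK-Ising probability that the two contracted parts are connected, which requires a crossing of the middle third. By \cite{DHN} this probability is bounded away from $1$. So $J$ is bounded, and \eqref{eq:mix} follows.

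By \eqref{eq:mix}, the law of $(\sigma_P,\sigma_Q)$ is $\theta$ times the product law, plus $1-\theta$ times another law with the same marginals. So any function of $\sigma_P$ and any function of $\sigma_Q$ have correlation at most $1-\theta$. On functions of mean zero, the sum of the two conditional expectation operators therefore has norm at most $2-\theta$. Equivalently,
\[
\theta\Var_\mu f\le\mu\bigl(\Var(f\mid\sigma_P)\bigr)+\mu\bigl(\Var(f\mid\sigma_Q)\bigr).
\]

For a rectangle $\mathsf R$, let $\gamma(\mathsf R)$ be the best constant in
\[
\Var_\mu f\le\gamma(\mathsf R)\sum_{x\in\Lambda}\mu\bigl((f(\sigma^x)-f(\sigma))^2\bigr),
\]
over all $\Lambda\subset\mathsf R$ and all boundary conditions. Conditioning on $\sigma_P$ or on $\sigma_Q$ leaves an Ising measure on a subset of a rectangle $\mathsf R'$ with $w-\lfloor w/3\rfloor$ columns. Hence $\gamma(\mathsf R)\le2\theta^{-1}\gamma(\mathsf R')$. After $O(\log n)$ such steps, always cutting the longer side, we reach rectangles of bounded size. For these $\gamma$ is bounded, since there are finitely many cases. Thus $\gamma\le n^C$. As the rates are bounded below, this proves the proposition.
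\end{proof}

\end{document}
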